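\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{On Fuchs' problem for infinite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1960 Fuchs asked which abelian groups are groups of units of commutative rings. We solve this problem in characteristic zero for all groups of infinite torsion-free rank, of any cardinality: such a group occurs if and only if it has an element of order $2$. The main tool is a theorem on nil rings: every abelian $p$-group of infinite final rank is the adjoint group of a commutative nil algebra over the ring of all algebraic integers. This also settles, in characteristic zero, the groups of finite rank whose non-trivial primary components have infinite final rank.

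For the remaining groups we show that no comparable criterion exists. In each finite rank, the countable groups of units form a complete analytic set.
\end{abstract}

\maketitle

\noindent MSC: 16U60, 20K10, 20K21, 16N40, 03E15.

\section{Introduction}

This paper is about Problem 72 of Fuchs' book \cite{F60}:
\begin{itemize}
\item[]{\sl Which abelian groups are isomorphic to the group $A^*$ of all units of a commutative ring $A$?}
\end{itemize}
We call such groups {\it realizable}.

Most of the literature concerns finite and finitely generated groups. The finite cyclic case was settled by Gilmer \cite{Gil} and by Pearson and Schneider \cite{PS}. Del Corso and Dvornicich studied finite groups in positive characteristic \cite{DD1} and in characteristic zero \cite{DD2}. They proved that a finite group of units in characteristic zero has a direct factor $\Z/2\Z$ or $\Z/4\Z$, and that in the second case there are further obstructions at the primes $p\equiv3\pmod 4$. Del Corso \cite{DC} determined the finitely generated groups of units of domains, of torsion-free rings and of reduced rings. Del Corso and Stefanello \cite{DS} treated arbitrary rings when the group is finitely generated and its Sylow subgroups have small Pr\"ufer rank.

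Fuchs' question carries no finiteness hypothesis, and much less is known in that generality. Every group $\Z/2\Z\times H$ is realizable \cite[Thm 129.1]{F70}, and so is every torsion-free group. Chebolu and Lockridge \cite{CL} determined the indecomposable realizable groups. When there is no direct factor $\Z/2\Z$, the element $-1$ must be a square, and the obvious constructions fail. Torsion produced by roots of unity brings unwanted units of infinite order with it. Torsion produced by an ideal of square zero must be a module over $\Z[i]$, or over a larger cyclotomic ring.

We show that both difficulties disappear when the (torsion-free) rank is infinite. In Section \ref{infinite} we prove the following (see Theorem \ref{main}).

\smallskip
{\bf Theorem A.}
{\sl An abelian group of infinite rank is the group of units of a commutative ring of characteristic zero if and only if it has an element of order $2$.}
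\smallskip

Nothing is assumed on the size or the structure of the torsion subgroup, which need not be a direct factor.

If the torsion subgroup is larger than the rank, there is in general no room for the cyclotomic units, and the torsion has to come from nilpotent elements. This is the subject of Section \ref{nil}. The {\it final rank} of an abelian $p$-group $K$ is the minimum of the $p$-ranks of the groups $K^{p^n}$. We say that $K$ is {\it ample} if either its final rank is infinite, or $K$ is bounded and each cyclic group occurring in its decomposition occurs infinitely often. The trivial group is ample. The result is the following (see Theorem \ref{adjoint}).

\smallskip
{\bf Theorem B.}
{\sl Every ample $p$-group is isomorphic to the adjoint group $1+N$ of a commutative nil algebra $N$ over the ring of all algebraic integers.}
\smallskip

For comparison, if $p\equiv3\pmod4$, a finite $p$-group which is the adjoint group of a nil $\Z[i]$-algebra has square order \cite[\S5]{DD2}, and it is the square of a group when its $p$-rank is small \cite[\S3]{DS}. Theorem B applies to $\bigoplus_n\Z/p^n\Z$, and to $p$-groups of any cardinality which admit no $\Z[i]$-module structure.

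In Section \ref{finite} we turn to groups of finite rank. Following \cite{DD2}, let $\epsilon(G)$ be the least $\epsilon\ge1$ such that $\Z/2^\epsilon\Z$ is a direct factor of $G$, with $\epsilon(G)=\infty$ if there is none. Put $\rho(\epsilon)=\max\{0,2^{\epsilon-2}-1\}$. We prove (see Theorem \ref{amplecase})

\smallskip
{\bf Theorem C.}
{\sl Let $G$ be an abelian group of finite rank whose torsion subgroup $T$ has ample primary components. Then $G$ is the group of units of a commutative ring of characteristic zero if and only if $\epsilon=\epsilon(G)$ is finite and $G/T$ has a pure subgroup isomorphic to $\Z^{\rho(\epsilon)}$.}
\smallskip

Without the hypothesis on $T$ there is no criterion of this kind (see Theorem \ref{analytic}).

\smallskip
{\bf Theorem D.}
{\sl For each integer $r\ge0$, the realizable countable groups of rank $r$ form a complete analytic set, hence not a Borel set. The same holds for the groups realizable in characteristic zero. Both statements remain true among the groups $\Z/4\Z\times H\times\Q^r$ with $H$ a direct sum of cyclic groups of odd order.}
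\smallskip

Theorems A and B are proved by the same scheme. We adjoin elements of the given group to a ring by means of a twisted group ring. We prove that the unwanted units created in this way form a direct factor, and we identify that factor with a part of the group which has not been used yet. In the limit no unwanted unit is left. The main point is the splitting in the presence of nilpotents (Proposition \ref{step}).

For reduced rings the splitting rests on Higman's theorem on units of finite order \cite{Hig}; see \cite{LS} for a general statement on graded orders. This part of the construction is close in spirit to May's work on fields, group rings and automorphism groups \cite{M72,M76,M96}. The countable torsion-free case (Remark \ref{tf}) may overlap with \cite{M96}, which we could not consult, and we claim no priority for it.

\section{Notation and preliminary results}\label{prel}

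All rings are commutative with $1$. This is no restriction, since a ring with abelian group of units may be replaced by the subring generated by its units. A ring is {\it connected} if it has exactly two idempotents. An {\it order} is a reduced torsion-free ring which is finitely generated as a $\Z$-module. If $N$ is a nil ideal of $R$, then $(R/N)^*=R^*/(1+N)$.

We write $\Zb$ for the ring of all algebraic integers. When a prime $p$ is fixed, $\Lambda$ denotes the localization of $\Zb$ at a maximal ideal containing $p$. It is a countable henselian valuation ring with residue field $\overline\F_p$, and $\Lambda[1/p]=\Qb$. The groups $\Zb^*$ and $\Lambda^*$ are divisible.

All groups are abelian and are usually written multiplicatively. We denote by $T_p$ the $p$-component of a torsion group $T$, by $K[n]$ the subgroup of $K$ killed by $n$, and by $K^{(\kappa)}$ the direct sum of $\kappa$ copies of $K$. We use the following standard facts from \cite{F70}. A bounded group is a direct sum of cyclic groups. A bounded pure subgroup is a direct factor. An element of order $p$ and height $k-1$ lies in a cyclic direct factor of order $p^k$. For each $n$, a $p$-group $K$ can be written as $B\times K'$ with $B^{p^n}=1$ and $K'[p]\subseteq K^{p^n}$.

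Dirichlet's theorem will be used in the following form. If the ring $C$ is finitely generated as a $\Z$-module, then $C^*$ is finitely generated. Its rank is the sum of the rank of the nilradical of $C$ and of the unit ranks of the residue fields of $C\otimes\Q$. If $C\otimes\Q$ is reduced, a unit $u$ has finite order if and only if $|\chi(u)|=1$ for all homomorphisms $\chi\colon C\to\mathbb C$.

Let $R$ be a ring, $U$ a subgroup of $R^*$ and $V$ a group containing $U$. Put $\Delta=V/U$ and define the {\it twisted group ring}
$$R\tw V=R\otimes_{\Z[U]}\Z[V].$$
It is a free $R$-module on any set of coset representatives $\{v_\delta\}_{\delta\in\Delta}$; we always take $v_1=1$. In particular, $R$ and $V$ embed in $R\tw V$. We shall need two more properties.

\begin{enumerate}
\item[(a)] If $S^*$ is divisible, every ring homomorphism $\chi\colon R\to S$ extends to $R\tw V$, because $\chi|_U$ extends to $V$. Such an extension also gives a ring homomorphism to the ordinary group ring,
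$$\tilde\chi\colon R\tw V\to S[\Delta],\qquad \sum a_\delta v_\delta\mapsto\sum\chi(a_\delta)\chi(v_\delta)\,\delta .$$
\item[(b)] If $R$ is connected and $u=\sum a_\delta v_\delta$ is a unit with $a_\delta a_\eta=0$ for all $\delta\ne\eta$, then $u\in R^*V$. Indeed, the $a_\delta$ generate the unit ideal, so $R$ is the direct product of the ideals $a_\delta R$.
\end{enumerate}

The first case of the next lemma is Higman's theorem.

\begin{lemma}\label{higman}
Let $\Delta$ be a torsion group and let $c\in\Qb[\Delta]$ be a unit of finite order. Then $c$ has exactly one non-zero coefficient in each of the following cases:
\begin{enumerate}
\item[(i)] $c\in\Zb[\Delta]$;
\item[(ii)] $c\in\Lambda[\Delta]$, $\Delta$ is a $p$-group and the order of $c$ is a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Delta$ is finite. Write $c=\sum c_\delta\delta$. For each automorphism $\sigma$ of $\Qb$, all characters of $\Delta$ send $\sigma(c)$ to roots of unity, so Parseval's identity gives $\sum_\delta|\sigma(c_\delta)|^2=1$. In case (i) a non-zero coefficient has a conjugate of absolute value at least $1$, so the other coefficients vanish.

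In case (ii) Fourier inversion shows that $c_\delta\in\Z[\zeta,1/p]$, where $\zeta$ is a root of unity of $p$-power order. Only one prime of $\Z[\zeta]$ lies over $p$, hence $\Z[\zeta,1/p]\cap\Lambda=\Z[\zeta]$ and we are in case (i).
\end{proof}

\begin{lemma}\label{reduced}
Let $O$ be a reduced connected ring, let $V\supseteq U=O^*$ and put $\Delta=V/O^*$.
\begin{enumerate}
\item[(i)] If $\Delta$ is torsion-free, then $O\tw V^*=V$.
\item[(ii)] If $O$ is an order and $\Delta$ is finite, then $O\tw V$ is a connected order and $O\tw V^*/V$ is free of finite rank.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u=\sum a_\delta v_\delta$ be a unit. Choose a total order on $\Delta$ and compare highest and lowest terms in $uu^{-1}=1$. This shows that modulo any prime ideal of $O$ only one coefficient of $u$ is non-zero. Since $O$ is reduced, $a_\delta a_\eta=0$ for $\delta\neq\eta$, and (b) applies.

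(ii) The homomorphisms $\chi\colon O\to\Zb$ separate the elements of $O$. Hence the maps $\tilde\chi$ embed $O\tw V$ in a product of copies of $\Zb[\Delta]$, and $O\tw V$ is an order. By Dirichlet's theorem $O\tw V^*/V$ is finitely generated.

Let $u=\sum a_\delta v_\delta$ have finite order modulo $V$, so that $u^m\in O^*$ for some $m\geq1$. Given $\chi$, choose $\alpha\in\Zb^*$ with $\alpha^m=\chi(u^m)$. Lemma \ref{higman}(i), applied to $\alpha^{-1}\tilde\chi(u)$, gives $\chi(a_\delta a_\eta)=0$ for $\delta\ne\eta$. This holds for all $\chi$, so $u\in V$ by (b). Thus $O\tw V^*/V$ is torsion-free.

Finally, let $e\in O\tw V$ be idempotent. Then $(1-2e)^2=1$, so $1-2e\in V$. The coefficient of $v_1$ in $1-2e$ lies in $1+2O$ and is therefore non-zero. Hence $1-2e\in O$, so $e\in O$ and $e\in\{0,1\}$.
\end{proof}

\section{Nil rings}\label{nil}

Throughout this section $p$ is a fixed prime. We prove Theorem B in a stronger form, which is needed for the applications.

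\begin{theo}\label{adjoint}
Let $K$ be an ample $p$-group. There exist a $\Zb$-algebra $S$ with $S^*$ divisible and a nil ideal $N$ of $S$ such that $1+N\cong K$.
\end{theo}

We call a ring {\it $p$-local} if it is a local $\Lambda$-algebra, integral over $\Lambda$. Such a ring is henselian with residue field $\overline\F_p$. Hence, for each prime $\ell\ne p$, its group of units is $\ell$-divisible and no unit congruent to $1$ modulo the maximal ideal has order $\ell$. If $C$ is $p$-local and $V/U$ is a $p$-group, then $C\tw V$ is $p$-local, because $\overline\F_p[V/U]$ is local.

\begin{definition}
A {\it tower} over a $p$-local ring $C_0$ is the union $C$ of a chain $C_0\subseteq C_1\subseteq\cdots$ in which $C_{j+1}=C_j\tw{V_j}$ and $V_j/C_j^*$ is a $p$-group.
\end{definition}

A tower is $p$-local, and it is free over each $C_j$ with a basis containing $1$. If $I$ is a proper ideal of $C_0$, then $C/IC$ is a tower over $C_0/I$. The {\it root closure} of $C_0$ is the tower defined by
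$$C_{j+1}=C_j[x_u\mid u\in C_j^*]/(x_u^p-u).$$
It has the same cardinality as $C_0$, and its group of units is divisible.

\begin{lemma}\label{tower}
Let $C_0$ be $p$-local, reduced and torsion-free.
\begin{enumerate}
\item[(i)] If $V/U$ is a $p$-group, then $C_0\tw V$ is reduced and torsion-free, and its units of $p$-power order lie in $C_0^*V$.
\item[(ii)] Every tower $C$ over $C_0$ is reduced and torsion-free. If $I$ is a proper ideal of $C_0$, then the elements of finite order of $1+IC$ lie in $1+I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The ring $C_0$ embeds in the reduced algebraic $\Qb$-algebra $C_0[1/p]$, and $\Lambda$ is integrally closed. So the $\Lambda$-algebra homomorphisms $\chi\colon C_0\to\Lambda$ separate the elements of $C_0$. The maps $\tilde\chi$ then embed $C_0\tw V$ in a product of copies of $\Lambda[V/U]$, which is reduced and torsion-free. If $u=\sum a_\delta v_\delta$ has $p$-power order, Lemma \ref{higman}(ii) gives $\chi(a_\delta a_\eta)=0$ for all $\chi$ and all $\delta\ne\eta$. We conclude by (b).

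(ii) The first assertion follows from (i). Let $u\in1+IC$ have finite order, which is necessarily a power of $p$. Then $u\in1+IC_{j+1}$ for some $j$. By (i) it has only one non-zero coefficient over $C_j$. The coefficient of $v_1$ lies in $1+IC_j$, so it is the non-zero one, and $u\in 1+IC_j$. By descending induction $u\in1+I$.
\end{proof}

We say that an ideal $N$ is {\it bounded} if there are $a,b\geq1$ such that $p^ax=x^b=0$ for all $x\in N$. In this case $1+N$ is a bounded $p$-group, by the binomial formula. It is enough to check the condition, with fixed $a$ and $b$, on a set of generators of $N$. Indeed, if $p^s\ge b$, then every $x\in N$ satisfies $x^{p^s}\in pN$, and so $x^{ap^s}=0$. In particular, a bounded ideal generates a bounded ideal in any larger ring.

\begin{definition}
A {\it good pair} $(S,N)$ consists of a $p$-local ring $S$ with $S^*$ divisible and of a bounded ideal $N$ such that $S/N$ is reduced and torsion-free.
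\end{definition}

\begin{prop}\label{step}
Let $(S,N)$ be a good pair and let $L$ be a bounded $p$-group containing $1+N$. There is a good pair $(S',N')$ with $S\subseteq S'$, $N\subseteq N'$ and $|S'|\le\max\{|S|,|L|\}$, such that the inclusion of $1+N$ in $1+N'$ extends to an isomorphism of $L$ onto a direct factor of $1+N'$.
\end{prop}
\begin{proof}
Put $\Delta=L/(1+N)$ and form $S\tw L$ with $U=1+N$. Let $B$ be the root closure of $S\tw L$, and let $J$ be the ideal of $B$ generated by the elements $k-1$ with $k\in L$. Note that $NB\subseteq J$.

The ring $C=B/NB$ is a tower over the ordinary group ring $C_0=(S/N)[\Delta]$. We have $J/NB=IC$, where $I$ is the augmentation ideal of $C_0$, and so $B/J$ is a tower over $S/N$. By Lemma \ref{tower} the rings $C_0$, $C$ and $B/J$ are reduced and torsion-free. Since $B$ is local, $X=1+J$ is a subgroup of $B^*$. It contains $L$, and we shall construct a retraction $X\to L$.

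We first show that the torsion subgroup of $X$ is
$$Y=L\cdot(1+NB).$$
The group $Y$ is bounded, say $Y^{p^e}=1$. Conversely, let $x\in X$ have finite order. By Lemma \ref{tower}(ii) its image in $C$ lies in $1+I$. By Lemma \ref{tower}(i), applied over $S/N$, this image has the form $a\delta$ with $a\in(S/N)^*$ and $\delta\in\Delta$. Its augmentation is $1$, so $a=1$ and $x\in Y$. Being bounded and pure, $Y$ is a direct factor of $X$; let $\pi\colon X\to Y$ be a retraction.

Since $S^*$ is divisible, repeated use of (a) gives a homomorphism of $S$-algebras $\beta\colon B\to S$. It maps $1+NB$ to $1+N$ and is the identity on $1+N$. Moreover $L\cap(1+NB)=1+N$, because $\Delta$ embeds in $C^*$. Therefore
$$\psi(ky)=k\beta(y)\qquad(k\in L,\ y\in1+NB)$$
is a well-defined homomorphism $Y\to L$, and $\psi\pi\colon X\to L$ is a retraction.

Next we check that $\psi\pi$ is trivial on $1+p^MJ$, where $M=2e+1$. For $x\in J$ the binomial formula gives
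$$(1+p^{e+1}xt)^{p^e}=1+p^Mx\,\bigl(t+p\,h(t)\bigr)$$
with $h\in B[t]$. As $B$ is henselian, the equation $t+p\,h(t)=1$ has a solution in $B$. Hence $1+p^MJ\subseteq X^{p^e}$, and this group is killed by $\psi\pi$.

Now define
$$S'=B/p^MJ,\qquad N'=J/p^MJ .$$
The retraction factors through $1+N'=X/(1+p^MJ)$, so $L$ embeds in $1+N'$ as a direct factor. In particular $N\to N'$ is injective. The map $S/N\to S'/N'=B/J$ is injective too, hence $S$ embeds in $S'$.

The ring $S'$ is $p$-local, and $S'^*$ is divisible because it is a quotient of $B^*$. For $k\in L$ the relation $k^{p^e}=1$ gives $(k-1)^{p^e}\in pJ$, so $(k-1)^{Mp^e}=0$ in $S'$. Since also $p^MN'=0$, the ideal $N'$ is bounded. Thus $(S',N')$ is a good pair, and the bound on $|S'|$ is clear.
\end{proof}

\begin{lemma}\label{decomp}
A $p$-group $K$ of final rank $\kappa$ can be written as $E\times K'$, where $E$ is bounded and ample, $K'$ has final rank $\kappa$ and $|K'|\le\max\{\kappa,\aleph_0\}$. In particular, every $p$-group has an ample subgroup of countable index.
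\end{lemma}
\begin{proof}
Choose $n$ such that $K^{p^n}$ has $p$-rank $\kappa$, and write $K=B\times K''$ with $B^{p^n}=1$ and $K''[p]\subseteq K^{p^n}$. Then $|K''|\le\max\{\kappa,\aleph_0\}$. Decompose $B$ into cyclic groups and move to $K''$ those which occur only finitely often. This gives $E$ and $K'$. For the last assertion, take $K$ itself if $\kappa$ is infinite and $E$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
The conclusion is preserved by finite direct products. By Lemma \ref{decomp} there are thus two cases to consider.

Suppose first that $K$ is bounded and ample. The group $p^{-m}\Zb/\Zb$ is isomorphic to $(\Z/p^m\Z)^{(\aleph_0)}$. Hence $K$ is isomorphic to a $\Zb$-submodule $N$ of a direct sum $M$ of copies of $\Qb/\Zb$. We take $S=\Zb\oplus M$ with $M^2=0$; then $S^*\cong\Zb^*\times M$ is divisible and $1+N\cong K$.

Suppose now that $K$ has infinite final rank $\kappa=|K|$. Each of the spaces $K^{p^{m-1}}[p]$ has dimension $\kappa$ over $\F_p$. Choosing linearly independent elements from them in a recursion of length $\kappa$, and then taking roots, we find a subgroup
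$$\bigoplus_{n\ge0}E_n\subseteq K,\qquad E_n\cong\bigoplus_{m\ge1}(\Z/p^m\Z)^{(\kappa)} .$$
Write a divisible hull of $K$ as $D\times\bigoplus_nD_n$, where $D_n$ is a divisible hull of $E_n$, and put
$$H_n=K\cap(D\times D_0\times\dots\times D_{n-1}).$$
Then $H_n\cap E_n=1$, $H_nE_n\subseteq H_{n+1}$ and $\bigcup_nH_n=K$.

We construct an increasing chain of good pairs $(S_n,N_n)$ with $|S_n|\le\kappa$, together with compatible identifications of $1+N_n$ with a subgroup of $H_n$. We start from $(\Lambda,0)$. Given $(S_n,N_n)$, we apply Proposition \ref{step} to the bounded group
$$L_n=(1+N_n)\cdot H_n[p^n]\subseteq H_n .$$
We obtain a good pair $(S_{n+1},N_{n+1})$ with $1+N_{n+1}=L_n\times F_n$. The $p$-group $F_n$ is bounded and $|F_n|\le\kappa$, so it can be embedded in $E_n$. This identifies $1+N_{n+1}$ with a subgroup of $H_{n+1}$ containing $L_n$.

Put $S=\bigcup S_n$ and $N=\bigcup N_n$. Then $S^*$ is divisible and $N$ is a nil ideal. The subgroup $1+N$ of $K$ contains every $H_n[p^n]$, so it is all of $K$.
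\end{proof}

\section{Groups of infinite rank}\label{infinite}

In a ring of characteristic zero the unit $-1$ has order $2$. Hence Theorem A follows from the next statement.

\begin{theo}\label{main}
Let $G$ be an abelian group of infinite rank and let $z\in G$ have order $2$. There exist a ring $A$ of characteristic zero and an isomorphism $A^*\cong G$ which sends $-1$ to $z$.
\end{theo}

We must be able to enlarge the group of units of a ring without creating new nilpotents. The divisibility in Theorem \ref{adjoint} makes this possible.

\begin{definition}
Let $\Sigma$ be a ring with $\Sigma^*$ divisible. A {\it $\Sigma$-triple} $(R,N,f)$ consists of a ring $R$, a nil ideal $N$ of $R$ and a ring homomorphism $f\colon R\to\Sigma$ which maps $N$ bijectively onto an ideal of $\Sigma$.
\end{definition}

\begin{lemma}\label{extend}
Let $(R,N,f)$ be a $\Sigma$-triple and put $O=R/N$.
\begin{enumerate}
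\item[(i)] Let $M$ be a nil ideal of $\Sigma$ with $M\cap f(N)=0$. The triple extends to a $\Sigma$-triple $(R',N\oplus M,f')$ with $R'/(N\oplus M)=O$ and $R'^*=R^*\times(1+M)$.
\item[(ii)] Let $V$ be a group containing $R^*$ and put $\bar V=V/(1+N)\supseteq O^*$. The triple extends to a $\Sigma$-triple $(R',N,f')$ such that $R'/N=O\tw{\bar V}$, $V\subseteq R'^*$ and $R'^*/V\cong O\tw{\bar V}^*/\bar V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $R'=R\oplus M$ with the product
$$(r,x)(s,y)=(rs,\,f(r)y+f(s)x+xy),$$
and put $f'(r,x)=f(r)+x$. The projection $R'\to R$ is split and has the nil kernel $M$, which gives the formula for $R'^*$.

(ii) Form $R\tw V$ with $U=R^*$, and extend $f$ to it by (a). We have $R\tw V/NR\tw V=O\tw{\bar V}$. Let $R'$ be the image of the resulting homomorphism
$$R\tw V\to O\tw{\bar V}\times\Sigma,$$
and let $f'$ be the second projection. The first projection maps $R'$ onto $O\tw{\bar V}$ with kernel $0\times f(NR\tw V)$. Since $f(N)$ is an ideal of $\Sigma$, this kernel is $0\times f(N)$, which we identify with $N$.

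The map $R\to R'$ is injective on $N$ and modulo $N$, so it is injective. In the same way $V\to R'^*$ is injective on $1+N$ and modulo $1+N$. Finally, $R'^*/(1+N)=O\tw{\bar V}^*$ because $N$ is nil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the torsion subgroup of $G$. By Lemma \ref{decomp}, each $T_p$ has an ample subgroup $K_p$ of countable index. We may assume that $z\notin K_2$: apply the lemma to the kernel of a homomorphism $T_2\to\Q/\Z$ which is non-trivial on $z$. Put $K=\bigoplus_pK_p$, so that $T/K$ is countable.

By Theorem \ref{adjoint} we can identify $K_p$ with $1+N_p$, where $N_p$ is a nil ideal of a ring $S_p$ with $S_p^*$ divisible. Put $\Sigma=\prod_pS_p$. For a set of primes $\Pi$, the sum $N_\Pi=\bigoplus_{p\in\Pi}N_p$ is a nil ideal of $\Sigma$, and $1+N_\Pi$ is the group $K_\Pi=\bigoplus_{p\in\Pi}K_p$.

Let $G_0/T$ be a pure subgroup of $G/T$ of rank $\aleph_0$. Then $G_0/K$ is countable. Choose a sequence $g_1,g_2,\dots$ in $G_0$ which meets each coset of $K$ infinitely often.

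We construct an increasing chain of $\Sigma$-triples $(R_n,N_{\Pi_n},f_n)$ with $\Pi_n$ finite, together with compatible identifications of $R_n^*$ with a subgroup of $G_0$, extending $1+N_{\Pi_n}=K_{\Pi_n}$. We require that
\begin{equation}\label{inv}
R_n/N_{\Pi_n}\ \text{is a connected order},\qquad R_n^*\cap K=K_{\Pi_n}.
\end{equation}
We start with $R_1=\Z$ and $\Pi_1=\varnothing$, and identify $-1$ with $z$.

Suppose that $R_n$ is given. If $g_n$ has finite order $m$ modulo $R_n^*$, put $g=g_n$; otherwise put $g=1$ and $m=1$. Let $\Pi_{n+1}$ be the union of $\Pi_n$ and the set of prime divisors of $mn$. Apply Lemma \ref{extend}(i) with $M=N_{\Pi_{n+1}\setminus\Pi_n}$. By \eqref{inv}, the group of units of the new ring can be identified with the subgroup
$$U=R_n^*\times K_{\Pi_{n+1}\setminus\Pi_n}$$
of $G_0$, and $U\cap K=K_{\Pi_{n+1}}$.

Let $V$ be the group generated by $U$ and $g$. If $k\in V\cap K$, then $k^m\in U\cap K$. All prime divisors of $m$ lie in $\Pi_{n+1}$, so $k\in K_{\Pi_{n+1}}$. Hence $V\cap K=K_{\Pi_{n+1}}$.

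Let $R_{n+1}$ be the ring given by Lemma \ref{extend}(ii) for this $V$. By Lemma \ref{reduced}(ii), $R_{n+1}/N_{\Pi_{n+1}}$ is a connected order and $R_{n+1}^*=V\times F$ with $F$ free of finite rank. The rank of $V$ is finite and that of $G_0$ is infinite, so we can identify $F$ with a subgroup of $G_0$ which meets $V$ trivially. This adds no element of finite order, so \eqref{inv} holds for $n+1$.

Let $(R,N,f)$ be the union of the chain. The ring $O=R/N$ is reduced, torsion-free and connected. Every prime lies in some $\Pi_n$, so $K\subseteq R^*\subseteq G_0$. We claim that $G/R^*$ is torsion-free. If $g\in G$ has finite order modulo $R^*$, then $g\in G_0$, and $g$ has finite order modulo $R_n^*$ for all large $n$. For some such $n$ we have $g_n\in gK$. Then $g_n$ has finite order modulo $R_n^*$ as well, so $g_n\in R_{n+1}^*$ and $g\in R^*$.

Finally, let $A$ be the ring given by Lemma \ref{extend}(ii) for $(R,N,f)$ and $V=G$. It contains $\Z$, and Lemma \ref{reduced}(i) gives $A^*=G$.
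\end{proof}

\begin{remark}\label{tf}
If $T$ is countable we can take $K=1$. The ring $A$ is then reduced and its additive group is free.
\end{remark}

\section{Groups of finite rank}\label{finite}

In finite rank the units of infinite order which are forced by the torsion cannot be made arbitrarily divisible.

\begin{lemma}\label{pure}
Let $A$ be a ring such that $A^*$ has finite rank $r$, and let $T$ be the torsion subgroup of $A^*$. Let $C$ be a subring generated by finitely many elements of $T$, and let $s$ be the rank of $C^*$. Then $A^*/T$ has a pure subgroup isomorphic to $\Z^s$.
\end{lemma}
\begin{proof}
Let $P$ be the group of the units $u$ of $A$ such that $u^m\in C^*$ for some $m\ge1$. Then $P/T$ is pure of rank $s$ in $A^*/T$. The algebra $C\otimes\Q$ is reduced, being a quotient of the group algebra of a finite group. Hence the map
$$\lambda(u)=\Bigl(\tfrac1m\log|\chi(u^m)|\Bigr)_{\chi\colon C\to\mathbb C}$$
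embeds $P/T$ in a finite-dimensional real vector space. It is enough to show that its image is discrete.

For $u\in P$ the ring $C[u]$ is a finitely generated $\Z$-module whose group of units has rank at most $r$. By Dirichlet's theorem, the residue fields of $C[u]\otimes\Q$ have degree at most $2r+2$. Every $\chi$ extends to $C[u]$. So the coordinates of $\lambda(u)$ are the numbers $\log|\alpha|$, where $\alpha$ runs over the complex images of $u$. These are algebraic integers of degree at most $2r+2$, and they form a set closed under conjugation. There are only finitely many algebraic integers of bounded degree with bounded conjugates. Hence $\lambda(P)$ meets each bounded set in a finite set.
\end{proof}

\begin{remark}\label{divisible}
If $A^*\cong T\times\Q^r$ with $T$ torsion and $r$ finite, the lemma shows that every such $C^*$ is finite. The subring generated by $T$ then has group of units $T$.
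\end{remark}

\begin{example}
The group $\Z/44\Z$ is not realizable \cite{PS}, so neither is $\Z/44\Z\times\Q^r$ for any finite $r$. By Theorem \ref{main}, $\Z/44\Z\times\Q^{(\aleph_0)}$ is realizable.
\end{example}

\subsection{Groups with ample torsion}
Let $\zeta_n$ denote a primitive $n$-th root of unity. Recall that $\Z[\zeta_{2^k}]^*\cong\Z/2^k\Z\times\Z^{\rho(k)}$ for $k\ge1$.

\begin{theo}\label{amplecase}
Let $G$ be an abelian group of finite rank with torsion subgroup $T$. If $G$ is the group of units of a ring of characteristic zero, then $\epsilon=\epsilon(G)$ is finite and $G/T$ has a pure subgroup isomorphic to $\Z^{\rho(\epsilon)}$. The converse holds if every $T_p$ is ample.
\end{theo}
\begin{proof}
Let $G=A^*$ with $\Z\subseteq A$, and suppose that $-1=\alpha^{2^{k-1}}$. As in \cite[\S5]{DD2}, the ring $\Z[\alpha]$ is a quotient of $\Z[\zeta_{2^k}]$ of characteristic zero, so it is isomorphic to $\Z[\zeta_{2^k}]$. By Lemma \ref{pure}, $G/T$ has a pure subgroup isomorphic to $\Z^{\rho(k)}$. Hence there is a largest such $k$. For this $k$ the element $-1$ has height $k-1$, so $\Z/2^k\Z$ is a direct factor of $G$ and $\epsilon\le k$. A direct factor of $\Z^{\rho(k)}$ of rank $\rho(\epsilon)$ is the required pure subgroup.

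Conversely, write $T=\Z/2^\epsilon\Z\times K$. The groups $K_p$ are still ample. As in the proof of Theorem \ref{main}, we have $K=1+N$ for a nil ideal $N$ of a $\Zb$-algebra $\Sigma$ with $\Sigma^*$ divisible. Lemma \ref{extend}(i), applied to $\Z[\zeta_{2^\epsilon}]\to\Sigma$, gives a $\Sigma$-triple $(R,N,f)$ with
$$R/N=\Z[\zeta_{2^\epsilon}],\qquad R^*\cong T\times\Z^{\rho(\epsilon)}.$$
Thus $R^*$ can be identified with the preimage in $G$ of the given pure subgroup of $G/T$. Then $G/R^*$ is torsion-free, and Lemmas \ref{extend}(ii) and \ref{reduced}(i) give a ring $A\supseteq R$ with $A^*=G$.
\end{proof}

\subsection{The case $\epsilon(G)=2$}
We regard the countably infinite abelian groups as the points of a standard Borel space, namely the space of group laws on $\N$. A subset is {\it analytic} if it is the projection of a Borel set. It is {\it complete analytic} if, in addition, every analytic set is its preimage under some Borel map. Such a set is not Borel. The basic example is the set of trees on $\N$ which have an infinite branch \cite[\S27.A]{Kec}.

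\begin{theo}\label{analytic}
Let $r\ge0$. The set of realizable countable groups of rank $r$ is complete analytic, and so is the set of those realizable in characteristic zero. The reductions can be chosen with values among the groups $\Z/4\Z\times H\times\Q^r$, where $H$ is a direct sum of cyclic groups of odd order.
\end{theo}

We shall encode a matching problem. Let $\mathcal L=(L_v)_{v\ge0}$ be a family of subsets of $\N=\{0,1,\dots\}$. A {\it transversal} of $\mathcal L$ is an injective map $t\colon\N\to\N$ with $t(v)\in L_v$ for all $v$.

Fix pairwise distinct primes $a_v,b_k\equiv5\pmod8$, for $v,k\ge0$. Put
$$\cR=\{3a_v\mid v\ge0\}\cup\{3b_k\mid k\ge0\},$$
and let $\cD$ be the set of all positive divisors of the numbers
$$3a_v\ \ (v\ge0),\qquad 3\cdot7^kb_k\ \ (k\ge0),\qquad 3\cdot7^kb_ka_v\ \ (v\geq0,\ k\in L_v).$$
For an odd prime $p$, let $o(p)$ be the order of $2$ modulo $p$, and let $q_p$ be the exact power of $p$ dividing $2^{o(p)}-1$. Define
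$$H(\mathcal L)=(\Z/65\Z)^2\times\bigoplus_{k\ge0}\Z/7^{k+1}\Z\times\bigoplus_{o(p)\in\cR}\Z/q_p\Z\times\bigoplus_{\substack{o(p)\in\cD\setminus\cR\\ p\ne7}}(\Z/q_p\Z)^{(\aleph_0)}.$$

We collect the arithmetic facts that we need. If $o(p)\mid n$, the $p$-part of $2^n-1$ is $q_p$ times the $p$-part of $n$. We have $o(7)=3$ and $q_7=7$. If $o(p)$ is odd, then $2$ is a square modulo $p$, so $p$ is none of $3,5,13,a_v,b_k$. This has the following consequences.
\begin{enumerate}
\item[(1)] If $n\in\cD$, $p\ne7$ and $o(p)\mid n$, then the $p$-part of $2^n-1$ is $q_p$.
\item[(2)] For each $n\in\cR$ there is a prime $p\equiv3\pmod4$ such that $o(p)=n$ and $q_p$ is not a square. Indeed, for $n=3a$ we have
$$\prod_{o(p)=n}q_p=\frac{2^{3a}-1}{7(2^a-1)}\equiv3\pmod 4.$$
\item[(3)] If $d$ is odd and $\F_{2^d}^*$ embeds in $H(\mathcal L)$, then $d\in\cD$. Indeed, for odd $d>1$ there is a prime with $o(p)=d$, by the theorem of Bang and Zsigmondy.
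\end{enumerate}

\begin{prop}\label{matching}
Let $G=\Z/4\Z\times H(\mathcal L)\times\Q^r$. If $\mathcal L$ has a transversal, then $G$ is the group of units of a ring of characteristic zero. If $G$ is realizable, then $\mathcal L$ has a transversal.
\end{prop}
\begin{proof}
Write $H=H(\mathcal L)$, and let $t$ be a transversal. Put $d_k=3\cdot7^kb_ka_v$ if $k=t(v)$, and $d_k=3\cdot7^kb_k$ if $k$ is not a value of $t$. Consider the $\Z[i]$-module
$$M=\Z[i]/(65)\oplus\bigoplus_{o(p)\in\cD\setminus\cR,\ p\ne7}\bigl(\Z[i]/(q_p)\bigr)^{(\aleph_0)}$$
and the ring
$$A=\Z[i]\oplus M\oplus\bigoplus_k\F_{2^{d_k}}.$$
Here $M^2=0$, the ideals $M$ and $\F_{2^{d_k}}$ annihilate one another, and $\Z[i]$ acts on the fields through $\Z[i]/(1+i)=\F_2$. Then
$$A^*\cong\Z/4\Z\times M\times\bigoplus_k\F_{2^{d_k}}^*.$$
The $7$-part of $2^{d_k}-1$ is $7^{k+1}$, and each $n\in\cR$ divides exactly one $d_k$. By (1) we get $A^*\cong\Z/4\Z\times H$. So $G$ is the group of units of $A\times\F_2[\Q^r]$.

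\smallskip
Conversely, suppose that $G$ is realizable. By Remark \ref{divisible} there is a ring $A$, generated by its units, with $A^*=\Z/4\Z\times H$. It is integral over $\Z$, and its finitely generated subrings have finite groups of units. The order of $-1$ is at most $2$, so $-1=i^2$ for some $i\in A$. We claim that
\begin{itemize}
\item[$(*)$] for each $n\in\cR$ there is an idempotent $e_n$ such that $e_nA$ is a local ring whose residue field $F_n$ contains $\F_{2^n}$.
\end{itemize}

Take $p$ as in (2), let $g$ generate the cyclic group $H_p$, and put $C=\Z[i,g]\subseteq A$. The nilradical $\mathfrak N$ of $C$ is finite. It is a $\Z[i]$-module and $p$ is inert in $\Z[i]$, so the $p$-part of $|\mathfrak N|=|1+\mathfrak N|$ is a square. Since $|H_p|=q_p$ is not a square, $g\notin1+\mathfrak N$.

By \cite[Prop.~1]{PS} we have $C=C_1\times C_2$, where $C_1$ is finite and the additive torsion elements of $C_2$ are nilpotent. The quotient of $C_2$ by its nilradical embeds in a product of number fields which contain $i$ and have unit rank $0$. These fields are all equal to $\Q(i)$, so $g$ maps to $1$ in them. Hence there is an idempotent $e\in C$ such that $eC$ is a finite local ring and $g$ has order $p$ in its residue field. Let $\ell$ be the characteristic of this field.

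The element $e(g-1)$ is a unit of $eA$, so $g$ has order $p$ in every non-zero direct factor of $eA$. As $H_p$ is cyclic, $eA$ is connected. It is therefore a union of finite local rings. So $eA$ is local, and $(eA)^*$ is the product of an $\ell$-group and of the multiplicative group of its residue field.

Suppose that $\ell$ is odd. Then $-e$ has order $2$ in $(eA)^*$, so the units of $A'=(1-e)A$ have odd order. Thus $2=0$ in $A'$, and $A'$ is reduced, since $x^2=0$ implies $(1+x)^2=1$. A unit of $A'$ of order $5$ or $13$ would generate a product of finite fields, one of which contains $\F_4$. This is impossible, because $H_3=1$. Hence $(eA)^*$ contains both $(\Z/5\Z)^2$ and $(\Z/13\Z)^2$. One of these groups would then embed in the multiplicative group of a field, which is absurd. So $\ell=2$, and $(*)$ follows from $o(p)=n$.

The $7$-component of $F_n^*$ is a non-trivial locally cyclic subgroup of $H_7$. It is therefore finite, say of order $7^{j(n)+1}$, and $F_n$ contains the field of degree $7^{j(n)}n$ over $\F_2$. If $e_n\ne e_m$, these idempotents are orthogonal and $F_n^*\times F_m^*$ is a direct factor of $A^*$. Each cyclic group occurs at most once in the decomposition of $H_7$. Hence
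\begin{equation}\label{slots}
j(n)=j(m)\quad\text{implies}\quad e_n=e_m .
\end{equation}

We now apply (3) repeatedly. Since $b_kb_{k'}\notin\cD$ for $k\ne k'$, the idempotents $e_{3b_k}$ are distinct, and so are the integers $j(3b_k)$. Since $7^{k+1}b_k\notin\cD$, we have $j(3b_k)\le k$. By induction, $j(3b_k)=k$ for all $k$.

Put $t(v)=j(3a_v)$. By \eqref{slots} we have $e_{3a_v}=e_{3b_{t(v)}}$. Therefore $a_vb_{t(v)}\in\cD$, that is, $t(v)\in L_v$. If $t(v)=t(v')$ with $v\neq v'$, we get in the same way $a_va_{v'}\in\cD$, which is false. So $t$ is a transversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
A countable group of units generates a countable subring, with the same units and the same characteristic. Hence both sets are analytic.

The map $\mathcal L\mapsto\Z/4\Z\times H(\mathcal L)\times\Q^r$ is Borel, since each condition $d\in\cD$ is open in $\mathcal L$. By Proposition \ref{matching}, it remains to reduce the existence of an infinite branch in a tree to the existence of a transversal. This reduction is known (cf.\ \cite{AMS}), and we recall it.

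Identify $\N$ with the set of finite sequences of natural numbers, and let $\tau$ be a non-empty tree. Let $L_\varnothing$ be the set of children of the root in $\tau$. For $s\ne\varnothing$, let $L_s$ consist of $s$ and of its children in $\tau$, if any. If $t$ is a transversal, injectivity forces $\varnothing,t(\varnothing),t(t(\varnothing)),\dots$ to be an infinite branch. Conversely, given an infinite branch, the map which shifts it by one step and fixes all other sequences is a transversal.
\end{proof}

\subsection{Concluding remarks}
For a group $G$ with an element of order $2$, the situation in characteristic zero is as follows.
\begin{itemize}
\item If the rank of $G$ is infinite, then $G$ always occurs.
\item If the rank is finite and the primary components are ample, the only obstruction comes from the units of $\Z[\zeta_{2^\epsilon}]$.
\item In general, in finite rank, no Borel condition characterizes the countable groups that occur. In particular, no condition built from first-order statements about $G$ by countable conjunctions and disjunctions does so.
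\end{itemize}

Two cases are not settled here. Theorem \ref{analytic} says nothing against a classification of the realizable {\it finite} groups. Moreover, a group without elements of order $2$ can only come from a reduced $\F_2$-algebra, and we have not classified the groups of units of these rings.

\end{document}
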